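\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\B}[1]{\mathscr{B}(#1)}
\newcommand{\PS}{\mathsf{P}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ro}[2]{\lvert#1\rangle\langle#2\rvert}
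\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Bures Distance From The Identity Map:\\ An Optimal Rigidity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B.~V.~R. Bhat and K. Sumesh proved that if a completely positive map $\vphi$ on a von Neumann algebra has Bures distance $\beta(\id,\vphi)<1$ from the identity, then its GNS-module contains the algebra as a direct summand. We find a necessary and sufficient condition for this conclusion, valid both for von Neumann algebras and for simple unital $C^*$-algebras. For unital $\vphi$ it is satisfied as soon as $\beta(\id,\vphi)<\sqrt2$, or $\norm{\id-\vphi}<2$ in the ordinary operator norm. On the same algebras we prove $\beta(\id,\vphi)^2\le\norm{\id-\vphi}_{cb}\le2\norm{\id-\vphi}$. All these constants are best possible. We also show that a formula for the Bures distance conjectured by Bhat and Sumesh always holds when one of the maps is the identity, and holds for all maps into a von Neumann algebra exactly when that algebra is injective.
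\end{abstract}

\section{Preliminaries}
\subsection{Introduction}
A completely positive (CP) map $\vphi$ on a unital $C^*$-algebra $\cB$ is described by a GNS-construction $(E,x)$, in which $E$ is a Hilbert $\cB$-$\cB$-module and $\vphi(b)=\ip{x,bx}$. The identity map corresponds to $(\cB,1)$. How far can $\vphi$ move from the identity before its module ceases to contain $\cB$?

A distance suited to this question was introduced for states by D. Bures (\cite{Bu}). D. Kretschmann, D. Schlingemann and R.~F. Werner (\cite{KSW}) defined it for CP-maps and proved that
\begin{equation}\label{ksw}
 \beta(\vphi,\psi)^2\le\norm{\vphi-\psi}_{cb}
\end{equation}
when the range algebra is injective. B.~V.~R. Bhat and K. Sumesh (\cite{BS}) recast the theory in terms of modules. Their main result is a rigidity theorem: if $\cB$ is a von Neumann algebra and $\beta(\id,\vphi)<1$, then the GNS-module of $\vphi$, taken as a von Neumann module, has the form $\cB\oplus F$. They also showed that \eqref{ksw} can fail for a general range $C^*$-algebra, and that it can fail with the operator norm in place of the cb-norm. For maps into a von Neumann algebra $\cB$ they conjectured that $\beta$ equals
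\begin{equation}\label{tilde}
 \tilde\beta(\vphi,\psi):=\sup\big\{\beta(\omega\circ\vphi_n,\omega\circ\psi_n): n\ge1,\ \omega\text{ a state of }M_n(\cB)\big\},
\end{equation}
where $\vphi_n,\psi_n$ are the amplifications. Later work has applied the Bures distance to generators of CP-semigroups (\cite{Mu}) and has compared dilations of matrix channels in a prescribed common space (\cite{Si}). We know of no earlier improvement of the rigidity theorem.

We begin by showing that the distance from the identity is better behaved than the distance between two arbitrary maps. On every unital $C^*$-algebra
\begin{equation*}
 \norm{\id-\vphi}_{cb}\le2\norm{\id-\vphi}.
\end{equation*}
The constant drops to $3/2$ if $\vphi$ is contractive and to $1$ if $\cB$ is antiliminal, and each constant is sharp (Section \ref{sec:cb}). For channels on matrix algebras, the bound in \cite[Theorem 3.56]{Wa} is of order $\norm{\id-\vphi}^{1/2}$. Next, if $\cB$ is a von Neumann algebra or a simple unital $C^*$-algebra, then the conjectured formula and \eqref{ksw} hold for every pair $(\id,\vphi)$, with no assumption of injectivity (Theorem \ref{formula}). For general pairs we deduce from a theorem of U. Haagerup that the conjecture is true precisely for the injective von Neumann algebras (Theorem \ref{inj}).

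The last Section contains our main result. Let $\cB$ be a von Neumann algebra or a simple unital $C^*$-algebra, and let $m(\vphi)$ be the infimum of $\norm{\vphi(1)z}$ over the nonzero central projections $z$. We prove that $E\cong\cB\oplus F$ whenever
\begin{equation*}
 \beta(\id,\vphi)^2<1+m(\vphi)\qquad\text{or}\qquad\norm{\id-\vphi}<1+m(\vphi),
\end{equation*}
and that neither bound can be raised (Theorem \ref{rigidity} and Example \ref{sharp}). Since $m(\vphi)\ge0$, this contains the theorem of \cite{BS}. Both statements come from an exact criterion, which asks that enough pure states $\omega$ fail to be orthogonal to $\omega\circ\vphi$ (Theorem \ref{criterion}). Neither normality nor separability is assumed.

For automorphisms, the operator norm statement is the classical theorem of R.~V. Kadison and J.~R. Ringrose (\cite{KR}) that an automorphism $\theta$ of a von Neumann algebra with $\norm{\id-\theta}<2$ is inner. The criterion is a version, for arbitrary CP-maps, of the descriptions of outerness due to A. Connes (\cite{Co}) and A. Kishimoto (\cite{Ki}). Results of that type are known for endomorphisms of finite index (\cite{Iz}) and for bimodules with two compatible inner products (\cite{KM1,KM2}), and the local quantization of S. Popa (\cite{Po}) is a relative for finite von Neumann algebras. The sources of individual techniques are indicated where they are used.

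\subsection{Hilbert $C^*$-modules and Bures distance}\label{sec:modules}
Throughout, $\cB$ is a unital $C^*$-algebra with center $\cZ$. Inner products are linear in the second variable, left actions are unital, and $\abs{x}^2:=\ip{x,x}$. Let $E$ be a Hilbert $\cB$-$\cB$-module and $\pi$ a representation of $\cB$ on $H$. The Hilbert space $E\odot H$ carries the representation $\rho(b)=b\odot\id_H$. The operators $L_x:\xi\mapsto x\odot\xi$ satisfy $L_x^*L_y=\pi(\ip{x,y})$ and $L_{axb}=\rho(a)L_x\pi(b)$. If $\cB\subseteq\B{G}$ is a von Neumann algebra, we identify $x$ with $L_x\in\B{G,E\odot G}$, and $E$ is called a von Neumann module if it is strongly closed there. We do not require its left action to be normal. See \cite{Pa,BS} for this material and for GNS-constructions.

The \emph{center} of $E$ is $C(E):=\{\zeta\in E: b\zeta=\zeta b\text{ for all }b\in\cB\}$. For central $\zeta$, the map $y\mapsto\ip{\zeta,y}$ is a bimodule map. In particular, inner products of central vectors lie in $\cZ$. If moreover $\abs{\zeta}=1$, then $y\mapsto\zeta\ip{\zeta,y}$ is a projection onto a copy of $\cB$. Thus, as in \cite[Section 4]{BS}, $E$ has the form $\cB\oplus F$ if and only if it contains a central unit vector.

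For CP-maps $\vphi,\psi:\cA\to\cB$ between unital $C^*$-algebras, $\beta(\vphi,\psi)$ is the infimum of $\norm{x_1-x_2}$ over all Hilbert $\cA$-$\cB$-modules and all vectors in them with $\vphi(a)=\ip{x_1,ax_1}$ and $\psi(a)=\ip{x_2,ax_2}$. We use the following known facts. If $\cB=\B{G}$, $\vphi=V_1^*\pi_1(\cdot)V_1$ and $\psi=V_2^*\pi_2(\cdot)V_2$, then
\begin{equation}\label{intertwiner}
 \beta(\vphi,\psi)^2=\inf_W\norm{\vphi(1)+\psi(1)-2\re(V_2^*WV_1)},
\end{equation}
where $W$ runs over the contractions with $W\pi_1(\cdot)=\pi_2(\cdot)W$ (\cite[Section 4]{KSW}). For positive functionals $\omega_i=\ip{\xi_i,\pi_i(\cdot)\xi_i}$ this reads
\begin{equation}\label{functional}
 \beta(\omega_1,\omega_2)^2=\omega_1(1)+\omega_2(1)-2\sup_W\abs{\ip{W\xi_1,\xi_2}}.
\end{equation}
Note that the intertwiners between the amplifications of $\pi_1$ and $\pi_2$ are the operators $W\otimes1$. Finally,
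\begin{equation}\label{easy}
 \tilde\beta(\vphi,\psi)\le\beta(\vphi,\psi),\qquad\tilde\beta(\vphi,\psi)^2\le\norm{\vphi-\psi}_{cb}.
\end{equation}
The first inequality follows from \cite[Propositions 1.3.4 and 1.3.5]{BS}, and the second from \eqref{ksw} for functionals.

\subsection{Coefficients in irreducible representations}
Let $\PS$ be the set of pure states of $\cB$ with the weak$^*$ topology. We need two results of G. Choquet on extreme points (\cite{Ch}). First, $\PS$ is a Baire space. Second, the sets $\{\omega\in\PS:\omega(b)>0\}$, with $b=b^*\in\cB$, form a base of its topology.

Fix a vector $x$ in a Hilbert $\cB$-$\cB$-module $E$ and put $\vphi(b)=\ip{x,bx}$. Let $(\pi,H)$ be irreducible, and write $\omega_\xi=\ip{\xi,\pi(\cdot)\xi}$ for $\xi\in H$. By Schur's lemma, the intertwiners from $\pi$ to $\rho$ form a Hilbert space with $W^*W'=\ip{W,W'}1$. Choose an orthonormal basis $(W_i)$, possibly empty. The $W_i$ are isometries with orthogonal ranges, and on the complement of these ranges $\rho$ is disjoint from $\pi$.

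\begin{defn}
Put $c_i=W_i^*L_x\in\B{H}$. For $\xi,\eta\in H$ and an operator $T$ of finite rank on $H$, define
\begin{gather*}
 x[\eta,\xi]:=\big(\ip{\eta,c_i\xi}\big)_i\in\ell^2,\qquad
 D_\xi:=\ro{\xi}{\xi}-\sum_i\ro{c_i\xi}{c_i\xi},\\
 Q(T):=\abs{\Tr T}^2-\sum_i\abs{\Tr(c_iT)}^2.
\end{gather*}
For $\omega\in\PS$ with support projection $p_\omega\in\cB^{**}$, define $f_x(\omega):=(\omega\circ\vphi)(p_\omega)^{1/2}$.
\end{defn}

The sums converge because
\begin{equation}\label{bessel}
 \sum_ic_i^*\pi(h)c_i\le\pi(\vphi(h))\qquad(h\in\cB_+).
\end{equation}
Clearly $Q(\ro{\xi}{\eta})=\ip{\eta,D_\xi\eta}=\abs{\ip{\eta,\xi}}^2-\norm{x[\eta,\xi]}^2$. The coefficient $x[\eta,\xi]$ is linear in $x$, and
\begin{equation}\label{cov}
 (b^*xa)[\eta,\xi]=x[\pi(b)\eta,\pi(a)\xi].
\end{equation}
With the obvious choices of bases, coefficients in a direct sum of modules are direct sums of coefficients, and $b[\eta,\xi]=\ip{\eta,\pi(b)\xi}$ in the module $\cB$.

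The equation $f_x(\omega)=0$ says that $\omega$ and $\omega\circ\vphi$ have orthogonal supports, or equivalently that $\norm{\omega-\omega\circ\vphi}=1+\omega(\vphi(1))$. We then write $\omega\perp\omega\circ\vphi$.

\begin{lem}\label{basic}
With this notation the following hold.
\begin{enumerate}
\item[(i)] If $\norm{\xi}=1$ and $\omega=\omega_\xi$, then $f_x(\omega)=\norm{x[\xi,\xi]}$ and $\beta(\omega,\omega\circ\vphi)^2=1+\omega(\vphi(1))-2f_x(\omega)$.
\item[(ii)] For every $\xi\in H$,
\begin{equation*}
 \norm{\omega_\xi-\omega_\xi\circ\vphi}=\omega_\xi(\vphi(1)-1)+2\Tr(D_\xi)_+,\qquad
 \Tr(D_\xi)_+=\sup_{\norm{\eta}\le1}\ip{\eta,D_\xi\eta}.
\end{equation*}
\item[(iii)] $\norm{\id-\vphi}_{cb}$ is the supremum of
\begin{equation*}
 \Lambda(\xi,\eta):=\sum_{j=1}^n\omega_{\xi_j}(\vphi(1)-1)+2Q\Big(\sum_{j=1}^n\ro{\xi_j}{\eta_j}\Big)
\end{equation*}
over all irreducible $(\pi,H)$, all $n$, and all $\xi,\eta\in H^n$ with $\norm{\xi}=1$ and $\norm{\eta}<1$.
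\end{enumerate}
\end{lem}

\begin{proof}
Decomposing $L_x\xi$ along the ranges of the $W_i$ gives $\omega_\xi\circ\vphi=\sum_i\omega_{c_i\xi}+\nu$. Here $\nu$ is positive and vanishes on the central summand $\B{H}$ of $\cB^{**}$ determined by $\pi$. For a unit vector $\xi$, the support of $\omega_\xi$ is the element $\ro{\xi}{\xi}$ of this summand. This gives the first formula in (i), and the second follows from \eqref{functional}.

The same decomposition gives
\begin{equation*}
 \norm{\omega_\xi-\omega_\xi\circ\vphi}=\norm{D_\xi}_1+\nu(1)=2\Tr(D_\xi)_+-\Tr D_\xi+\nu(1),
\end{equation*}
and $\nu(1)-\Tr D_\xi=\omega_\xi(\vphi(1)-1)$. As $D_\xi\le\ro{\xi}{\xi}$, its positive part has rank at most one. This proves (ii).

The map $\id-\vphi$ preserves adjoints. Replacing a matrix $b$ by $\left[\begin{smallmatrix}0&b\\b^*&0\end{smallmatrix}\right]$, we can compute its cb-norm on self-adjoint matrices. Hence this norm is the supremum of $\norm{\omega-\omega\circ\vphi_n}$ over all $n$ and all pure states $\omega$ of $M_n(\cB)$. These are the vector states of the representations $\pi_n$. Now (iii) is (ii) for $\pi_n$ and $\vphi_n$, for which $c_i$ is replaced by $c_i\otimes1$.
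\end{proof}

\section{Distance from the identity: $C^*$-algebras}
In this Section $\cB$ is an arbitrary unital $C^*$-algebra. We show that the diagonal coefficients of a vector become almost constant on a suitable hereditary subalgebra. We then compare the norm and the cb-norm of $\id-\vphi$.

\subsection{Localization}
\begin{lem}\label{usc}
Let $0\le h\le1$ in $\cB$. For every irreducible $(\pi,H)$, projection $P\in\B{H}$ and unit vector $\xi\in H$,
\begin{equation}\label{compress}
 \Big(\sum_i\norm{Pc_i\xi}^2\Big)^{1/2}\le\omega_\xi(\vphi(h))^{1/2}+\norm{x}\,\norm{P\pi(1-h)P}^{1/2}.
\end{equation}
Moreover,
\begin{equation*}
 f_x(\omega)=\inf_{0\le h\le1}\big\{\omega(\vphi(h))^{1/2}+\norm{x}\,\omega(1-h)^{1/2}\big\},
\end{equation*}
so $f_x$ is upper semicontinuous on $\PS$.
\end{lem}

\begin{proof}
Write $Pc_i\xi=P\pi(h)c_i\xi+P\pi(1-h)c_i\xi$. Then \eqref{compress} follows from \eqref{bessel}, because $h^2\le h$ and $(1-h)^2\le1-h$. Taking $P=\ro{\xi}{\xi}$ shows that $f_x(\omega)$ is at most the infimum. By the Kaplansky density theorem, $p_\omega$ is a $\sigma$-weak limit of positive contractions $h_\lambda\in\cB$. For these,
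\begin{equation}\label{kap}
 \omega(1-h_\lambda)\to0,\qquad\omega(\vphi(h_\lambda))\to f_x(\omega)^2,
\end{equation}
which gives equality.
\end{proof}

For $g\in\cB_+$ and a representation $(\pi,H)$, let $H_g$ denote the closure of $\pi(g)H$.

\begin{prop}\label{local}
Let $x\in E$, let $U\subseteq\PS$ be open and nonempty, and let $\eps>0$. There is a nonzero $g\in\cB_+$ such that, for every irreducible $(\pi,H)$ and all unit vectors $\xi,\xi'\in H_g$,
\begin{equation*}
 \omega_\xi\in U\qquad\text{and}\qquad\norm{x[\xi,\xi]-x[\xi',\xi']}\le\eps.
\end{equation*}
\end{prop}

\begin{proof}
Let $r=\inf_Uf_x$. Take $\eps'>0$ so small that $s:=r+\eps'+\eps'\norm{x}$ satisfies $4(s^2-r^2)\le\eps^2$. Apply \eqref{kap} at a point of $U$ where $f_x<r+\eps'$. We obtain $0\le h\le1$ such that the open set
\begin{equation*}
 U'=\{\omega\in U:\ \omega(1-h)^{1/2}<\eps',\ \ \omega(\vphi(h))^{1/2}<r+\eps'\}
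\end{equation*}
is nonempty. Choose $b=b^*$ with $\emptyset\ne\{\omega\in\PS:\omega(b)>0\}\subseteq U'$, and put $g=b_+\ne0$. A unit vector $\xi\in H_g$ is annihilated by $\pi(b_-)$ but not by $\pi(g)$. Hence $\omega_\xi(b)>0$ and $\omega_\xi\in U'$.

Let $P$ be the projection onto $H_g$. It follows that $\norm{P\pi(1-h)P}^{1/2}\le\eps'$. By \eqref{compress}, $\sum_i\norm{Pc_i\xi}^2\le s^2$ for every unit vector $\xi\in H_g$. Since $\norm{x[\xi,\xi]}\ge r$, Bessel's inequality gives
\begin{equation*}
 \norm{x[\eta,\xi]}^2\le s^2-r^2\le\eps^2/4\qquad\text{for orthonormal }\xi,\eta\in H_g.
\end{equation*}
Now let $\xi,\xi'\in H_g$ be any unit vectors. The operator $\ro{\xi}{\xi}-\ro{\xi'}{\xi'}$ is self-adjoint, with trace zero, rank at most two and norm at most one. So it is either zero or of the form $\mu(\ro{\eta_1}{\eta_2}+\ro{\eta_2}{\eta_1})$, with $0<\mu\le1$ and $\eta_1,\eta_2\in H_g$ orthonormal. Accordingly $x[\xi,\xi]-x[\xi',\xi']$ is zero or equals $\mu(x[\eta_2,\eta_1]+x[\eta_1,\eta_2])$, which has norm at most $\eps$.
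\end{proof}

\subsection{Norm and completely bounded norm}\label{sec:cb}
Let $\vphi:\cB\to\cB$ be a CP-map with GNS-construction $(E,x)$, and put
\begin{equation*}
 \delta(\vphi):=\sup_{\omega\in\PS}\norm{\omega-\omega\circ\vphi}\le\norm{\id-\vphi}.
\end{equation*}
The averaging over phases in the next proof is borrowed from E. Knill and R. Laflamme (\cite{KL}). They used it to compare two fidelities of a channel, and the factor $3/2$ occurs there as well.

\begin{thm}\label{cb}
We have $\norm{\id-\vphi}_{cb}\le2\delta(\vphi)$. If $\vphi(1)\le1$, then $\norm{\id-\vphi}_{cb}\le\frac32\delta(\vphi)$.
\end{thm}

\begin{proof}
We may assume that $\delta:=\delta(\vphi)>0$. Put $\gamma=1/2$ for the first assertion and $\gamma=1/4$ for the second. Fix an irreducible $(\pi,H)$ and set
\begin{equation*}
 k=\pi(\vphi(1)-1),\qquad A=\tfrac12(\delta-k),\qquad R=(A+\gamma\delta)^{1/2}.
\end{equation*}
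Since $\norm{k}\le\delta$, we have $0\le A\le\delta$. In the second case $A\ge\delta/2$. Lemma \ref{basic}(ii) and the inequality $-\Tr D_\xi\le\ip{\xi,k\xi}$, which follows from \eqref{bessel}, give
\begin{equation}\label{parts}
 \Tr(D_\xi)_+\le\ip{\xi,A\xi},\qquad\Tr(D_\xi)_-\le\ip{\xi,(A+k)\xi}=\ip{\xi,(\delta-A)\xi}.
\end{equation}

We claim that $Q(T)\le\norm{RT}_1^2$ for every $T$ of finite rank. As $R$ is invertible, we may assume $\norm{RT}_1=1$. The singular value decomposition of $RT$ gives $T=\sum_j\ro{u_j}{v_j}$, where the $v_j$ are orthogonal, $\norm{Ru_j}^2=\norm{v_j}^2=t_j>0$ and $\sum_jt_j=1$. Let the $\theta_j$ be independent and uniformly distributed on the unit circle. Put $u=\sum_j\theta_ju_j$ and $v=\sum_j\theta_jv_j$, so that $\norm{v}=1$. The functions $1$ and $\theta_j\overline{\theta_l}$ ($j\ne l$) are orthonormal. Hence
\begin{equation*}
 Q(T)+\sum_{j\ne l}\ip{v_l,D_{u_j}v_l}=\mathbb{E}\,Q(\ro{u}{v})\le\mathbb{E}\,\ip{u,Au}=\sum_j\ip{u_j,Au_j}.
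\end{equation*}
Let $\mu_j$ be the largest of the numbers $1/3$ and $t_l$ ($l\ne j$). For fixed $j$, orthogonality of the $v_l$ gives $-\sum_{l\ne j}\ip{v_l,D_{u_j}v_l}\le\mu_j\Tr(D_{u_j})_-$. Define $\alpha_j\in[0,1]$ by $\ip{u_j,Au_j}=\alpha_j\delta\norm{u_j}^2$, so that $t_j=(\alpha_j+\gamma)\delta\norm{u_j}^2$. By \eqref{parts},
\begin{equation}\label{ratio}
 Q(T)\le\sum_jt_j\,\frac{\alpha_j+(1-\alpha_j)\mu_j}{\alpha_j+\gamma}.
\end{equation}
Observe that $\sum_jt_j\mu_j\le1/2$. Indeed, let $t=\max_jt_j$. The sum equals $1/3$ if $t\le1/3$, is at most $2t(1-t)$ if $1/3\le t\le2/3$, and is at most $t/3+t(1-t)\le4/9$ if $t\ge2/3$.

If $\gamma=1/2$, the fraction in \eqref{ratio} is at most $2\mu_j$, since this amounts to $\alpha_j(3\mu_j-1)\ge0$. If $\gamma=1/4$, it is at most $\frac23(1+\mu_j)$, since this amounts to $(\alpha_j-\frac12)(5\mu_j-1)\ge0$. In both cases $Q(T)\le1$, proving the claim.

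Finally, let $\xi,\eta\in H^n$ be as in Lemma \ref{basic}(iii) and $T=\sum_j\ro{\xi_j}{\eta_j}$. By the Cauchy--Schwarz inequality, $\norm{RT}_1^2\le\sum_j\norm{R\xi_j}^2$. Therefore
\begin{equation*}
 \Lambda(\xi,\eta)\le\sum_j\ip{\xi_j,(k+2A+2\gamma\delta)\xi_j}=(1+2\gamma)\delta.\qedhere
\end{equation*}
\end{proof}

\begin{eg}\label{qubit}
Both constants are attained on $M_2(\mathbb{C})$. There $\Tr(b)1-b=wb^{\mathrm t}w^*$ with $w=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and the transpose has norm $1$ and cb-norm $2$. So for $0<s\le1$ the CP-map $\vphi(b)=(1-s)b+s\Tr(b)1$ has $\norm{\id-\vphi}=s$ and $\norm{\id-\vphi}_{cb}=2s$.

Next let $\vphi(b)=\frac13(2\Tr(b)1-b)$, the average of the conjugations by the three Pauli matrices. This map is unital, and $b-\vphi(b)=\frac23(b-wb^{\mathrm t}w^*)$ gives $\norm{\id-\vphi}\le4/3$. Let $\omega$ be the vector state of $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. Since the Pauli matrices have trace zero, $\omega\perp\omega\circ\vphi_2$. Together with \eqref{ksw} and \eqref{easy}, this yields
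\begin{equation*}
 2\le\beta(\id,\vphi)^2\le\norm{\id-\vphi}_{cb}\le\tfrac32\norm{\id-\vphi}\le2.
\end{equation*}
\end{eg}

Recall that $\cB$ is \emph{antiliminal} if no nonzero element is compact in every irreducible representation (\cite[Chapter 4]{Di}). Infinite dimensional simple unital $C^*$-algebras are antiliminal. So are von Neumann algebras without type I summand, because there each nonzero ideal contains a nonzero projection, and each projection can be halved. R.~J. Archbold, M. Mathieu and D.~W.~B. Somerset (\cite{AMS}) proved that norm and cb-norm agree for elementary operators on antiliminal algebras. The same is true of $\id-\vphi$.

\begin{thm}\label{anti}
If $\cB$ is antiliminal, then $\norm{\id-\vphi}_{cb}=\norm{\id-\vphi}=\delta(\vphi)$ for every CP-map $\vphi$ on $\cB$.
\end{thm}

\begin{proof}
Let $t<\norm{\id-\vphi}_{cb}$. Choose $(\pi,H)$ and $\xi,\eta\in H^n$ as in Lemma \ref{basic}(iii) with $\Lambda(\xi,\eta)>t$. Fix a unit vector $e\in H$. By Kadison's transitivity theorem, $\xi_j=\pi(a_j)e$ and $\eta_j=\pi(b_j)e$ for some $a_j,b_j\in\cB$. Put
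\begin{equation*}
 p_{jl}=b_j^*b_l,\quad q_{jl}=a_j^*(\vphi(1)-1-t)a_l,\quad r_{jl}=b_j^*a_l,\quad y_{jl}=b_j^*xa_l,
\end{equation*}
and let $p,q,r,y$ be the sums of the respective terms with $j=l$. For a sufficiently small $\eps>0$, the set
\begin{equation*}
 U=\{\omega\in\PS:\ \omega(p)<1-\eps,\ \ \omega(q)+2\abs{\omega(r)}^2-2f_y(\omega)^2>\eps\}
\end{equation*}
contains $\omega_e$, at which the two left-hand sides are $\norm{\eta}^2$ and $\Lambda(\xi,\eta)-t$. It is open by Lemma \ref{usc}.

Let $X$ be the direct sum of all the $p_{jl},q_{jl},r_{jl},y_{jl}$, a vector in a finite direct sum of copies of $\cB$ and $E$. Given $\eps'>0$, apply Proposition \ref{local} to $X$, $U$ and $\eps'$ to get $g$. Since $\cB$ is antiliminal, $H'_g$ is infinite dimensional for some irreducible $(\pi',H')$. For orthonormal $u_1,\dots,u_N\in H'_g$, \eqref{bessel} gives $\sum_{j,l}\norm{X[u_j,u_l]}^2\le N\norm{X}^2$. Averaging over all subsets of size $n$, we find $e_1,\dots,e_n$ among these vectors with
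\begin{equation*}
 \sum_{j\ne l}\norm{X[e_j,e_l]}^2\le\frac{n(n-1)}{N-1}\norm{X}^2.
\end{equation*}
Take $N$ large. Then $\norm{X[e_j,e_l]}\le\eps'$ for $j\ne l$. By the choice of $g$, also $\norm{X[e_j,e_j]-X[e_1,e_1]}\le\eps'$ and $\omega:=\omega_{e_1}\in U$.

Put $\xi'=\sum_j\pi'(a_j)e_j$ and $\eta'=\sum_j\pi'(b_j)e_j$. By \eqref{cov}, the four quantities
\begin{equation*}
 \norm{\eta'}^2,\qquad\omega_{\xi'}(\vphi(1)-1-t),\qquad\ip{\eta',\xi'},\qquad x[\eta',\xi']
\end{equation*}
differ from $\omega(p)$, $\omega(q)$, $\omega(r)$ and $y[e_1,e_1]$, respectively, by at most $n^2\eps'$. The latter are bounded independently of $\eps'$. So for small $\eps'$ we have $\norm{\eta'}\le1$ and
\begin{equation*}
 \omega_{\xi'}(\vphi(1)-1-t)+2\ip{\eta',D_{\xi'}\eta'}>0.
\end{equation*}
By Lemma \ref{basic}(ii), $\norm{\omega_{\xi'}-\omega_{\xi'}\circ\vphi}>t\norm{\xi'}^2$. Hence $\xi'\ne0$ and $\delta(\vphi)>t$.
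\end{proof}

\section{Distance from the identity: von Neumann algebras and simple $C^*$-algebras}
To estimate the Bures distance we need central vectors in the module itself. We can produce them in two cases, and for the rest of the paper, except in Example \ref{fail}, we assume that one of them holds.
\begin{enumerate}
\item[(W)] $\cB\subseteq\B{G}$ is a von Neumann algebra, modules are von Neumann $\cB$-$\cB$-modules, and closures and limits refer to the strong operator topology.
\item[(S)] $\cB$ is a simple unital $C^*$-algebra, modules are Hilbert $\cB$-$\cB$-modules, and closures and limits refer to the norm.
\end{enumerate}
In both cases multiplication on either side by a fixed element of $\cB$ is continuous. In case (W), closed bounded convex sets are compact in the weak operator topology.

\subsection{Central vectors}
A \emph{column} is a finite sequence $a=(a_j)$ in $\cB$. We write $a^*a=\sum_ja_j^*a_j$ and $a^*ya=\sum_ja_j^*ya_j$. If $a^*a\le1$, then the matrix $[a_ja_l^*]$ is a positive contraction, and hence
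\begin{equation}\label{schwarz}
 \Big\lvert\sum_ja_j^*y_ja_j\Big\rvert^2\le\sum_ja_j^*\abs{y_j}^2a_j\qquad(y_j\in E).
\end{equation}
A set $K\subseteq E$ is \emph{$\cB$-convex} if $\sum_ja_j^*y_ja_j\in K$ whenever $y_j\in K$ and $a^*a=1$. Such a set is convex and invariant under conjugation by unitaries of $\cB$.

If $d=d^*\in\cB$ and $g=(d-\eps)_+$, then $g(d-\eps)g\ge0$. Therefore
\begin{equation}\label{cut}
 a^*da\ge\eps\,a^*a\qquad\text{for all columns $a$ with entries in }(d-\eps)_+\cB.
\end{equation}

\begin{lem}\label{spread}
For each nonzero $g\in\cB_+$ there is a net of columns $v_\lambda$, with entries in $g\cB$, such that the $v_\lambda^*v_\lambda$ are projections increasing to a nonzero central projection $z$. In case \textup{(S)} there is a single such column $v$ with $v^*v=1$.
\end{lem}

\begin{proof}
In case (S) the positive element $g^2$ is full, so $1=\sum_jb_j^*g^2b_j$ for finitely many $b_j\in\cB$. In case (W), $g\cB$ contains a nonzero spectral projection $e$ of $g$. The central support $z$ of $e$ is an orthogonal sum of projections equivalent to subprojections of $e$. Take the finite subfamilies of the corresponding partial isometries in $e\cB$.
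\end{proof}

For von Neumann algebras the next result belongs to a known circle of ideas. Our proof follows the minimal set argument of B.~E. Johnson and J.~R. Ringrose (\cite{JR}); see \cite{CE,Ma} for closely related results.

\begin{prop}\label{fixed}
Every nonempty closed bounded $\cB$-convex set $K\subseteq E$ contains a central vector.
\end{prop}

\begin{proof}
For $y_1,y_2\in K$ put $w=\frac12(y_1+y_2)\in K$ and $d=\frac14\abs{y_1-y_2}^2$. Then $\abs{w}^2+d=\frac12(\abs{y_1}^2+\abs{y_2}^2)$.

\emph{Case} (S). Let $r=\inf\{\norm{y}:y\in K\}$ and suppose $\norm{y_1},\norm{y_2}\le s$. For $0<\eps<\norm{d}$, take $v$ from Lemma \ref{spread} with $g=(d-\eps)_+$. By \eqref{schwarz} and \eqref{cut},
\begin{equation*}
 \abs{v^*wv}^2\le v^*(s^2-d)v\le s^2-\eps.
\end{equation*}
Since $v^*wv\in K$, we get $\eps\le s^2-r^2$. Thus $\norm{y_1-y_2}^2\le4(s^2-r^2)$. So minimizing sequences are Cauchy, and $K$ has a unique element of norm $r$. This element is fixed by all unitary conjugations and is therefore central.

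\emph{Case} (W). By compactness and Zorn's lemma, we may assume that $K$ is minimal among nonempty closed bounded $\cB$-convex sets. For a central projection $z$ and $s\ge0$, the set $\{y\in K:\norm{yz}\le s\}$ is closed, and it is $\cB$-convex by \eqref{schwarz}. Hence $y\mapsto\norm{yz}$ is constant on $K$.

Suppose $y_1\ne y_2$. Fix $0<\eps<\norm{d}$ and take $v_\lambda$ and $z$ from Lemma \ref{spread} with $g=(d-\eps)_+$. Let $s$ be the constant value of $\norm{yz}$, so that $\abs{w}^2z\le(s^2-d)z$. With $q_\lambda=1-v_\lambda^*v_\lambda$, the vector $w_\lambda=v_\lambda^*wv_\lambda+q_\lambda wq_\lambda$ lies in $K$. By \eqref{schwarz} and \eqref{cut},
\begin{equation*}
 \abs{w_\lambda}^2z\le s^2z-\eps\,v_\lambda^*v_\lambda.
\end{equation*}
A weak cluster point $y\in K$ of $(w_\lambda)$ then satisfies $\norm{L_y\xi}^2\le(s^2-\eps)\norm{\xi}^2$ for all $\xi\in zG$. This contradicts $\norm{yz}=s$. So $K$ consists of one vector, which is central.
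\end{proof}

\begin{cor}\label{average}
Let $x\in E$ and $0\ne g\in\cB_+$. There are a nonzero central projection $z$, a vector $\zeta\in C(E)$ and a net of columns $a_\lambda$ with entries in $g\cB$ such that
\begin{equation*}
 a_\lambda^*a_\lambda\le1,\qquad a_\lambda^*a_\lambda\to z,\qquad a_\lambda^*xa_\lambda\to\zeta.
\end{equation*}
\end{cor}

\begin{proof}
The vectors $a^*a\oplus a^*xa$, where $a$ has entries in $g\cB$ and $a^*a\le1$, form a bounded $\cB$-convex subset of $\cB\oplus E$. Let $K_0$ be its closure, and take $v_\lambda$ and $z$ from Lemma \ref{spread}. As $z$ is central, $K=\{y:z\oplus y\in K_0\}$ is closed, bounded and $\cB$-convex. It contains $v^*xv$ in case (S), and every weak cluster point of $(v_\lambda^*xv_\lambda)$ in case (W). Apply Proposition \ref{fixed}.
\end{proof}

\subsection{Computation of Bures distance}
As in \cite{KSW}, we use Ky Fan's minimax theorem (\cite{Fan}) in the following form. If a real function on a product of two convex sets is affine in each variable, the first set is compact, and the function is continuous in the first variable, then $\min\sup=\sup\min$. Corollary \ref{average} will take the place of injectivity.

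\begin{thm}\label{formula}
Let $\cB$ be a von Neumann algebra or a simple unital $C^*$-algebra, and let $\vphi:\cB\to\cB$ be a CP-map. Then $\beta(\id,\vphi)=\tilde\beta(\id,\vphi)$, and
\begin{equation}\label{chain}
 \beta(\id,\vphi)^2\le\norm{\id-\vphi}_{cb}\le2\norm{\id-\vphi}.
\end{equation}
Moreover, there are $c\in\cB$ and a CP-map $\psi$ on $\cB$ such that
\begin{equation*}
 \vphi(b)=c^*bc+\psi(b)\quad(b\in\cB),\qquad\big\lVert\abs{1-c}^2+\psi(1)\big\rVert=\beta(\id,\vphi)^2.
\end{equation*}
\end{thm}

\begin{proof}
Let $(E,x)$ be a GNS-construction for $\vphi$. Put $t=\tilde\beta(\id,\vphi)^2$ and $k=1+\vphi(1)-t$. The main task is to find $\zeta$ in the unit ball $C_1$ of $C(E)$ with $k\le2\re\ip{\zeta,x}$.

\emph{Step 1.} For every column $a=(a_1,\dots,a_n)$ and every state $\sigma$ of $\cB$,
\begin{equation}\label{test}
 \sigma(a^*ka)\le2\sigma(\abs{a^*xa}^2)^{1/2}.
\end{equation}
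To see this, let $(\pi,H,e)$ be the GNS-triple of $\sigma$ and let $\xi=(\pi(a_j)e)_j\in H^n$. If $\xi=0$, the left side vanishes. Otherwise we rescale $a$ so that $\xi$ defines a state $\omega$ of $M_n(\cB)$. Then $\omega\circ\vphi_n$ is the vector functional of $(L_x\xi_j)_j$. For a contraction $W$ intertwining $\pi$ and $\rho$,
\begin{equation*}
 \Big\lvert\sum_j\ip{W\xi_j,L_x\xi_j}\Big\rvert=\abs{\ip{We,L_{a^*xa}e}}\le\sigma(\abs{a^*xa}^2)^{1/2}.
\end{equation*}
Now \eqref{test} follows from \eqref{functional} and $\beta(\omega,\omega\circ\vphi_n)^2\le t=t\sigma(a^*a)$.

\emph{Step 2.} Let $\Delta$ be the set of central vectors in the closure of the $\cB$-convex set $\{a^*ka\oplus a^*xa:a^*a\le1\}\subseteq\cB\oplus E$. By \eqref{test}, $a^*ka\le s+s^{-1}\abs{a^*xa}^2$ for all $s>0$. Passing to the limit, $\kappa\le s+s^{-1}\abs{y}^2$ for $\kappa\oplus y\in\Delta$. Since $\kappa$ and $\abs{y}$ lie in the commutative algebra $\cZ$, we can minimize over $s$ pointwise, and obtain
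\begin{equation}\label{delta}
 \kappa\le2\abs{y}\qquad(\kappa\oplus y\in\Delta).
\end{equation}

\emph{Step 3.} There is $\zeta\in C_1$ with $\kappa\le2\re\ip{\zeta,y}$ for all $\kappa\oplus y\in\Delta$.

In case (W) the set $C_1$ is compact in the weak operator topology. In case (S) it is weakly compact, since $C(E)$ is a Hilbert space. So it suffices to treat finitely many elements $\kappa_j\oplus y_j$ of $\Delta$. In both cases $\cZ$ is an abelian von Neumann algebra. For $\zeta\in C_1$ and positive normal functionals $\sigma_j$ on $\cZ$ whose sum $\sigma$ is a state, put
\begin{equation*}
 \Phi\big(\zeta,(\sigma_j)\big)=\sum_j\sigma_j\big(\kappa_j-2\re\ip{\zeta,y_j}\big).
\end{equation*}
Fix $(\sigma_j)$. By the Radon--Nikodym theorem, $\sigma_j=\sigma(h_j\,\cdot)$ for some $h_j\in\cZ_+$ with $\sum_jh_j=1$. The vector $\kappa\oplus y=\sum_jh_j^{1/2}(\kappa_j\oplus y_j)h_j^{1/2}$ lies in $\Delta$. For $\eps>0$ and $\zeta=y(\abs{y}+\eps)^{-1}\in C_1$, \eqref{delta} gives
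\begin{equation*}
 \Phi\big(\zeta,(\sigma_j)\big)=\sigma\big(\kappa-2\abs{y}^2(\abs{y}+\eps)^{-1}\big)\le2\eps.
\end{equation*}
Thus $\sup\min\Phi\le0$. By the minimax theorem, a single $\zeta$ makes $\Phi\le0$ for all $(\sigma_j)$, as required.

\emph{Step 4.} For this $\zeta$, the element $d=k-2\re\ip{\zeta,x}$ satisfies $d\le0$. Otherwise $g=(d-\eps)_+\ne0$ for some $\eps>0$. Apply Corollary \ref{average} to $g$ and the vector $k\oplus x$. We obtain columns $a_\lambda$, a central projection $z\ne0$ and a limit $\kappa\oplus y\in\Delta$. Since $\zeta$ is central,
\begin{equation*}
 a_\lambda^*ka_\lambda-2\re\ip{\zeta,a_\lambda^*xa_\lambda}=a_\lambda^*da_\lambda\ge\eps\,a_\lambda^*a_\lambda.
\end{equation*}
In the limit $\kappa-2\re\ip{\zeta,y}\ge\eps z$, contrary to Step 3.

\emph{Step 5.} In $E\oplus\cB$, the central unit vector $x_1=\zeta\oplus(1-\abs{\zeta}^2)^{1/2}$ represents $\id$, and $x_2=x\oplus0$ represents $\vphi$. Also $\abs{x_1-x_2}^2=d+t\le t$. With \eqref{easy} this gives
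\begin{equation*}
 \beta(\id,\vphi)=\norm{x_1-x_2}=\tilde\beta(\id,\vphi).
\end{equation*}
Now \eqref{chain} follows from \eqref{easy} and Theorem \ref{cb}. Finally, put $c=\ip{x_1,x_2}$ and $w=x_2-x_1c$. The vector $w$ is orthogonal to the bimodule $x_1\cB$, so $\psi(b)=\ip{w,bw}$ has the stated properties.
\end{proof}

\begin{rmk}
The factor $2$ in \eqref{chain} may be replaced by $3/2$ for contractive maps and by $1$ for antiliminal algebras. For unital $\vphi$ we have $\abs{1-c}^2+\psi(1)=2-2\re c$. Hence, on a von Neumann algebra without type I summand or an infinite dimensional simple unital $C^*$-algebra, every unital CP-map dominates a map $b\mapsto c^*bc$ with $\re c\ge1-\frac12\norm{\id-\vphi}$. This $c$ is invertible whenever $\norm{\id-\vphi}<2$. For general $C^*$-algebras the first inequality in \eqref{chain} is false, by \cite[Example 3.1.2]{BS}.
\end{rmk}

\subsection{Injective von Neumann algebras}
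It is essential in Theorem \ref{formula} that one of the maps is the identity. To see this we use two results of U. Haagerup on the decomposable norm (\cite[Proposition 1.3 and Theorem 2.1]{Ha}). First, if $T:\ell^\infty_n\to\cB$ preserves adjoints, then $\norm{T}_{dec}$ is the infimum of $\norm{T_1+T_2}$ over all CP-maps $T_1,T_2$ with $T=T_1-T_2$. Second, a von Neumann algebra $\cB$ is injective if there is a constant $C$ such that $\norm{T}_{dec}\le C\norm{T}_{cb}$ for all $n$ and all linear maps $T:\ell^\infty_n\to\cB$.

\begin{thm}\label{inj}
For a von Neumann algebra $\cB\subseteq\B{G}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cB$ is injective.
\item[(ii)] $\beta(\vphi,\psi)=\tilde\beta(\vphi,\psi)$ for all unital $C^*$-algebras $\cA$ and all CP-maps $\vphi,\psi:\cA\to\cB$.
\item[(iii)] Inequality \eqref{ksw} holds for all such $\cA,\vphi,\psi$.
\end{enumerate}
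If $\cB$ is not injective, then for each $\eps>0$ there are $n$ and contractive CP-maps $\vphi,\psi:\ell^\infty_n\to\cB$ with $\norm{\vphi-\psi}_{cb}<\eps$ and $\beta(\vphi,\psi)\ge1/4$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): This is implicit in \cite[Section 4]{KSW}. By \cite[Proposition 3.2.1]{BS}, injectivity implies that $\beta(\vphi,\psi)$ is unchanged when the maps are regarded as maps into $\B{G}$. By \eqref{intertwiner} and the minimax theorem,
\begin{equation*}
 \beta(\vphi,\psi)^2=\sup_S\min_W\Tr\Big(S\big(\vphi(1)+\psi(1)-2\re(V_2^*WV_1)\big)\Big),
\end{equation*}
where $S$ runs over the density operators of finite rank on $G$. If $S=\sum_{j=1}^n\ro{\xi_j}{\xi_j}$ and $\omega$ is the state of $M_n(\cB)$ given by $(\xi_j)$, then the minimum equals $\beta(\omega\circ\vphi_n,\omega\circ\psi_n)^2$ by \eqref{functional}.

(ii)$\Rightarrow$(iii): This follows from \eqref{easy}.

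(iii)$\Rightarrow$(i): It suffices to prove the last assertion. Suppose $\cB$ is not injective. By Haagerup's theorem, after passing to a real or imaginary part and rescaling, there is an adjoint preserving $T:\ell^\infty_n\to\cB$ with $\norm{T}_{dec}=1/2$ and $\norm{T}_{cb}<\eps$. Write $T=\vphi-\psi$, where $\vphi,\psi$ are CP-maps with $\norm{\vphi+\psi}\le1$. Let $x_1,x_2$ represent them in a common module. Put
\begin{equation*}
 u=x_1-x_2,\qquad v=x_1+x_2,\qquad y_\pm=\tfrac12\big(\sqrt8\,u\pm v/\sqrt8\big).
\end{equation*}
Then $T(a)=\ip{y_+,ay_+}-\ip{y_-,ay_-}$ and $\norm{v}\le2$. Hence
\begin{equation*}
 \tfrac12=\norm{T}_{dec}\le\big\lVert\abs{y_+}^2+\abs{y_-}^2\big\rVert\le4\norm{u}^2+\tfrac1{16}\norm{v}^2\le4\norm{u}^2+\tfrac14.
\end{equation*}
So $\norm{x_1-x_2}\ge1/4$ for every choice of $x_1,x_2$.
\end{proof}

In particular, the conjecture of \cite{BS} fails for the free group factors.

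\section{An optimal rigidity theorem}
We now combine localization with averaging. The outcome is that a CP-map whose module has no central vectors sends a generic pure state to a functional orthogonal to it. We remain in case (W) or (S). For a central projection $z$ we put $\PS_z=\{\omega\in\PS:\omega(z)=1\}$, which is open and closed in $\PS$.

\subsection{The criterion and the theorem}
\begin{lem}\label{support}
If $E$ has no central unit vector, then $C(E)z=\{0\}$ for some nonzero central projection $z$.
\end{lem}

\begin{proof}
In case (S) every nonzero central vector is a multiple of a unit vector, so $z=1$ works. In case (W), let $\zeta\in C(E)$. As $\eps\to0$, the vectors $\zeta(\abs{\zeta}+\eps)^{-1}$ converge to a central vector $u$ such that $\abs{u}^2$ is the support projection of $\abs{\zeta}\in\cZ$. Take a maximal family of nonzero central vectors $u_i$ for which the $\abs{u_i}^2$ are mutually orthogonal projections. Since these projections are central, the $u_i$ are orthogonal, and $\sum_iu_i$ converges to a central vector. By hypothesis $z=1-\sum_i\abs{u_i}^2\ne0$. By maximality $C(E)z=\{0\}$.
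\end{proof}

\begin{prop}\label{generic}
Let $(E,x)$ be a GNS-construction for a CP-map $\vphi$ on $\cB$. If $z$ is a nonzero central projection with $C(E)z=\{0\}$, then $\{\omega\in\PS_z:\omega\perp\omega\circ\vphi\}$ is a dense $G_\delta$ subset of $\PS_z$.
\end{prop}

\begin{proof}
For $r>0$, the set $\{\omega\in\PS_z:f_x(\omega)<r\}$ is open by Lemma \ref{usc}. As $\PS_z$ is a Baire space, it suffices to show that each of these sets is dense. Suppose instead that $f_x\ge r>0$ on a nonempty open set $U\subseteq\PS_z$. Take $g$ from Proposition \ref{local} with $\eps=r/2$. If $\pi$ is irreducible and $\pi(z)=0$, then no vector state of $\pi$ lies in $U$, so $\pi(g)=0$. Hence $g=gz$.

Let $a$ be a column with entries in $g\cB$ and $a^*a\le1$. Let $\omega=\omega_e$ be a pure state, given by a unit vector $e$ in an irreducible representation $(\pi,H)$. Put $\xi_j=\pi(a_j)e\in H_g$ and $s=\omega(a^*a)=\sum_j\norm{\xi_j}^2$. For unit vectors $\xi\in H_g$, the vectors $x[\xi,\xi]$ have norm at least $r$ and lie within $r/2$ of each other. So their convex combinations have norm at least $r/2$. By \eqref{bessel} and \eqref{cov},
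\begin{equation*}
 \omega(\abs{a^*xa}^2)^{1/2}\ge\norm{(a^*xa)[e,e]}=\Big\lVert\sum_jx[\xi_j,\xi_j]\Big\rVert\ge\frac{sr}2.
\end{equation*}
Consider separately the cases $s\le1/2$ and $s\ge1/2$. Since $\omega$ is an arbitrary pure state, we conclude that
\begin{equation}\label{gap}
 \abs{a^*xa}^2+1-a^*a\ge\min\{1/2,\ r^2/16\}.
\end{equation}

On the other hand, Corollary \ref{average} provides such columns $a_\lambda$ with $a_\lambda^*a_\lambda\to z'$, a nonzero central projection, and $a_\lambda^*xa_\lambda\to\zeta\in C(E)$. Since $g=gz$, we have $\zeta=\zeta z=0$. Let $\sigma$ be a state with $\sigma(z')=1$, chosen in case (W) to be a vector state on $G$. Then $\sigma(\abs{a_\lambda^*xa_\lambda}^2+1-a_\lambda^*a_\lambda)\to0$, which contradicts \eqref{gap}.
\end{proof}

Recall that $(E,x)$ is \emph{minimal} if $\cB x\cB$ spans a dense subspace of $E$.

\begin{thm}\label{criterion}
Let $\cB$ be a von Neumann algebra or a simple unital $C^*$-algebra, and let $(E,x)$ be the minimal GNS-construction for a CP-map $\vphi$ on $\cB$. The following are equivalent:
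\begin{enumerate}
\item[(i)] $E\cong\cB\oplus F$ for some $\cB$-$\cB$-module $F$.
\item[(ii)] For each nonzero central projection $z$, the set $\{\omega\in\PS_z:\omega\not\perp\omega\circ\vphi\}$ has nonempty interior.
\item[(iii)] For each nonzero central projection $z$, this set is not meagre.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Write $x=c\oplus y$. Minimality forces $cz\ne0$, so $\{\omega\in\PS:\omega(cz)\ne0\}$ is a nonempty open subset of $\PS_z$. On this set $f_x(\omega)\ge\abs{\omega(c)}>0$.

(ii)$\Rightarrow$(iii): This holds because $\PS$ is a Baire space.

(iii)$\Rightarrow$(i): By Lemma \ref{support} and Proposition \ref{generic}, $E$ has a central unit vector.
\end{proof}

\begin{thm}\label{rigidity}
Let $\cB$ be a von Neumann algebra or a simple unital $C^*$-algebra, and let $(E,x)$ be any GNS-construction for a CP-map $\vphi$ on $\cB$. Put
\begin{equation*}
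 m(\vphi)=\inf\{\norm{\vphi(1)z}: z\text{ a nonzero central projection of }\cB\}.
\end{equation*}
Each of the following conditions implies that $E\cong\cB\oplus F$ for some $\cB$-$\cB$-module $F$:
\begin{enumerate}
\item[(a)] $\beta(\id,\vphi)^2<1+m(\vphi)$;
\item[(b)] $\norm{\id-\vphi}<1+m(\vphi)$;
\item[(c)] $\norm{\omega-\omega\circ\vphi}<1+\omega(\vphi(1))$ for every pure state $\omega$.
\end{enumerate}
In particular, for unital $\vphi$ it suffices that $\beta(\id,\vphi)<\sqrt2$ or that $\norm{\id-\vphi}<2$.
\end{thm}

\begin{proof}
Suppose $E$ has no central unit vector, and take $z$ from Lemma \ref{support}. By Proposition \ref{generic}, the states $\omega$ with $\omega\perp\omega\circ\vphi$ are dense in $\PS_z$. For each of them, by Lemma \ref{basic}(i),
\begin{equation*}
 \beta(\omega,\omega\circ\vphi)^2=1+\omega(\vphi(1))=\norm{\omega-\omega\circ\vphi}.
\end{equation*}
So (c) fails. By density, the supremum of the middle term over these states is $1+\norm{\vphi(1)z}\ge1+m(\vphi)$. The left side is at most $\beta(\id,\vphi)^2$ by \eqref{easy}, and the right side is at most $\norm{\id-\vphi}$. So (a) and (b) fail too.
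\end{proof}

\begin{cor}\label{dichotomy}
Let $\cB$ be a factor or a simple unital $C^*$-algebra, and let $(E,x)$ be a GNS-construction for a CP-map $\vphi$ on $\cB$. If $E$ does not contain $\cB$ as a direct summand, then
\begin{equation*}
 \beta(\id,\vphi)^2=\norm{\id-\vphi}=\norm{\id-\vphi}_{cb}=1+\norm{\vphi}.
\end{equation*}
\end{cor}

\begin{proof}
Here $m(\vphi)=\norm{\vphi}$, so all three quantities are at least $1+\norm{\vphi}$. The reverse inequalities hold for every CP-map. For the two norms use the triangle inequality, and for $\beta$ use the vectors $1\oplus0$ and $0\oplus x$ in $\cB\oplus E$.
\end{proof}

\begin{rmk}
Finite factors and $\sigma$-finite factors of type III are simple $C^*$-algebras, so both cases apply to them. Case (S) shows that for these factors the copy of $\cB$ already lies in the norm closed span of $\cB x\cB$.
\end{rmk}

\subsection{Counter examples}
\begin{eg}\label{sharp}
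The bounds in Theorem \ref{rigidity} cannot be raised for any positive value of $m(\vphi)$. Let $\theta$ be an outer automorphism of a factor or of a simple unital $C^*$-algebra, for instance of the hyperfinite II$_1$ factor. Let $\vphi=m\theta$ with $m>0$. The minimal GNS-module is $\cB$ with left action given by $\theta$. A central unit vector would be an isometry $u$ with $\theta(b)u=ub$ for all $b$. Then $uu^*$ would be central, so $u$ would be unitary and $\theta$ inner. Thus the conclusion of the theorem fails, while Corollary \ref{dichotomy} gives $\beta(\id,\vphi)^2=\norm{\id-\vphi}=1+m(\vphi)$.
\end{eg}

\begin{eg}\label{fail}
For general $C^*$-algebras no positive bound works. Let $\cB$ have a character $\chi$ whose kernel is an essential ideal. Examples are $C([0,1])$ and the unitization of the compact operators on $\ell^2$. For $0<s<1$ put $\vphi(b)=(1-s)b+s\chi(b)1$. Let $\cB_\chi$ denote $\cB$ with left action given by $\chi$. Then $x=\sqrt{1-s}\oplus\sqrt{s}\in\cB\oplus\cB_\chi$ represents $\vphi$, and
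\begin{equation*}
 \beta(\id,\vphi)^2\le\norm{x-(1\oplus0)}^2\le2s,\qquad\norm{\id-\vphi}_{cb}\le2s.
\end{equation*}
Every $u\oplus v$ in the norm closed span $E$ of $\cB x\cB$ satisfies $\sqrt{s}\,\chi(u)=\sqrt{1-s}\,\chi(v)$. If $u\oplus v$ is central, then $vb=\chi(b)v$ for all $b$. So $v$ annihilates $\ker\chi$, whence $v=0$ and $\chi(u)=0$. Therefore $E$ has no central unit vector, however small $s$ is.
\end{eg}

\end{document}
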